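\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage[left=1.0in,right=1.0in,top=1.0in,bottom=1.0in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{{\mathbb T}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\V}{{\mathscr V}}
\newcommand{\TT}{{\mathfrak T}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\du}[1]{\widehat{#1}}
\newcommand{\Mono}{{\mathrm{Mono}}}
\newcommand{\Hom}{{\mathrm{Hom}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the Kronecker-Weyl theorem for subsets of abelian groups}
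\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{almost torsion set, dense homomorphism, Baire property, interpolation by characters, potentially dense set}

\subjclass[2020]{Primary: 20K30; Secondary: 22A05, 43A46, 54D65, 54E52}

\begin{abstract}
Let $\T$ be the circle group and $\cont$ the cardinality of the continuum. Fix countably many subsets of an abelian group $G$, each of them almost $n$-torsion for some $n$. Dikranjan and Shakhmatov proved that the homomorphisms $G\to\T^\cont$ sending each of these sets densely into the corresponding group $\{y\in\T^\cont:ny=0\}$ form a dense Baire subspace of $\Hom(G,\T^\cont)$, and that the injective ones among them do so too when $|G|\le 2^\cont$. We give a short, self-contained and elementary proof of this theorem. Density of the images and the Baire property both come from one recursion, in which every coordinate is confined to an eventually decreasing sequence of compact sets of characters.
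\end{abstract}

\maketitle

Our standard references are \cite{Fu} for abelian groups and \cite{Eng} for topology.

We write $\N=\{0,1,2,\dots\}$, $\N^+=\N\setminus\{0\}$, $\T=\R/\Z$ and $\cont=|\R|$. The distance from $t\in\T$ to $0$ is $\|t\|$. For an abelian group $G$ and $n\in\N$, let $G[n]=\{x\in G:nx=0\}$; thus $\T[0]=\T$. The group $\du{G}=\Hom(G,\T)$ of characters of $G$ is compact and Hausdorff in the topology of pointwise convergence. For a set $I$, we identify $\Hom(G,\T^I)$ with the product $\du{G}^I$, so that a homomorphism $\sigma$ is the family $(\sigma_\alpha)_{\alpha\in I}$ of its coordinates. The injective homomorphisms form the subspace $\Mono(G,\T^I)$.

A homomorphism from a subgroup of $G$ to a divisible group, such as $\T$ or $\R^r$, extends to $G$ \cite[Theorem 21.1]{Fu}. This fact will be used without comment.

\section{Introduction}

By a theorem of Weyl \cite{W}, an infinite set of integers is mapped densely into $\T$ by almost every character of $\Z$. Dikranjan and Shakhmatov \cite{DS} found a topological version of this result, stated below as Theorem \ref{main}. It allows an arbitrary abelian group, countably many subsets at once, and the target $\T^\cont$, which is the largest separable power of $\T$. They deduced from it a solution of Markov's problem on potentially dense sets for countable subsets of abelian groups.

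The proof in \cite{DS} has five parts. A density lemma for finite powers of $\du{G}$ is derived from results of Dikranjan and Tkachenko \cite[Lemma 3.7]{DT} and of Tkachenko and Yaschenko \cite[Lemma 3.3]{TY}. A Cantor scheme in the dual group then produces one homomorphism with the required dense images. A reflection argument, based on Haar measure, moves the given open sets to a countable subgroup and countably many coordinates. A generic homomorphism on these coordinates is glued to the one from the Cantor scheme by means of an auxiliary family of sets. Finally, an extension lemma from \cite{DS-F} provides injectivity. We are aware of no other proof of the full theorem.

Here the first four parts are replaced by the three lemmas of Section \ref{boxes}. We fix a sequence of targets $t_k\in\T^\cont$ and look for a homomorphism $\sigma$ and elements $x_k$ of the given sets with $\sigma(x_k)-t_k\to0$. One element $x_k$ can serve all coordinates at once, and this yields a nested construction of $\sigma$. The new point concerns the Baire property. Convergence in $\T^\cont$ is coordinatewise, so each coordinate may disregard finitely many steps of the construction. We can therefore \emph{restart} a coordinate the first time that one of the given open sets constrains it. As a result, there is no need to locate these coordinates in advance, and no need for reflection, gluing or a Cantor scheme. No measure or category theorem is used. The fifth part is kept, with a short proof (Lemma \ref{extension}).

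Several ingredients have a history. The closest argument is that of Dikranjan and Shakhmatov in \cite{DS-HMP}, where elements of a set $S$ are sent, one at a time, close to prescribed step functions. It uses elements of large order modulo those chosen before, as does Case 2 of our Lemma \ref{one}. That argument does not address the Baire property, and it does not apply when some $mS$, $m\in\N^+$, lies in a finitely generated subgroup, for example when $G=\Z$. Lemma \ref{one} itself is a uniform variant of the lemmas from \cite{DT,TY} mentioned above. Approximating prescribed values by a character through nested compact sets is the classical method for lacunary and $\eps$-Kronecker sets; see \cite{GH,KR}. Cantuba \cite{C} recently used $\eps$-Kronecker sets to study a weak form of uniform distribution for independent sets of elements of infinite order.

Section \ref{statement} states the theorem, and Section \ref{single} derives from it the characterization of sets having a dense image in $\T^\cont$. Section \ref{prelim} contains two standard preliminary facts. The construction occupies Section \ref{boxes}, and the proof is completed in Section \ref{proof}.

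\section{Main theorem}
\label{statement}

A {\em proper divisor\/} of $n\in\N$ is a positive divisor of $n$ other than $n$. In particular, all positive integers are proper divisors of $0$.

\begin{Def}[\cite{DT,DS-F}]
Let $G$ be an abelian group and $n\in\N$. A countably infinite set $E\subseteq G[n]$ is {\em almost $n$-torsion\/} if the map $x\mapsto dx$ is finite-to-one on $E$ for each proper divisor $d$ of $n$. These sets form the family $\TT_n(G)$, and $\TT(G)=\bigcup_{n\in\N}\TT_n(G)$.
\end{Def}

If $E\in\TT_n(G)$, then $n$ generates the group $\{k\in\Z:kE=\{0\}\}$. So $E$ determines $n$, and we write $n=\n_E$.

A space has the {\em Baire property\/} if countable intersections of its dense open subsets are dense.

\begin{thm}[{\cite[Theorem 2.4]{DS}}]
\label{main}
Let $G$ be an abelian group, let $\E\subseteq\TT(G)$ be non-empty and countable, and put
$$
\Sigma_{G,\E}=\{\sigma\in\Hom(G,\T^\cont):\sigma(E)\mbox{ is dense in }\T[\n_E]^\cont\mbox{ for all }E\in\E\}.
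$$
\begin{itemize}
\item[(i)] The set $\Sigma_{G,\E}$ is dense in $\du{G}^\cont$ and has the Baire property.
\item[(ii)] The set $\Sigma_{G,\E}\cap\Mono(G,\T^\cont)$ is dense in $\du{G}^\cont$ and has the Baire property if and only if $|G|\le2^\cont$.
\end{itemize}
\end{thm}

We prove this in Section \ref{proof}, using the following criterion.

\begin{remark}
\label{criterion}
A subspace $X$ of a space $Z$ is dense and has the Baire property if and only if $X\cap W\cap\bigcap\V\ne\emptyset$ for each non-empty open $W\subseteq Z$ and each countable family $\V$ of dense open subsets of $Z$. Indeed, both conditions imply that $X$ is dense. For a dense $X$, the non-empty (respectively, dense) open subsets of $X$ are exactly the traces of the non-empty (respectively, dense) open subsets of $Z$. Note that the criterion passes from $X$ to any larger subspace of $Z$.
\end{remark}

\section{Dense images of a single subset}
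\label{single}

For $S\subseteq G$ and a cardinal $\kappa$, let $\mathbb{D}(S,\T^\kappa)$ consist of all $\sigma\in\du{G}^\kappa$ with $\sigma(S)$ dense in $\T^\kappa$. The Kronecker-Weyl theorem of \cite{DS} is the following consequence of Theorem \ref{main}. We include its derivation, which is that of \cite{DS} with one quoted step written out.

\begin{cor}[{\cite[Theorem 3.1]{DS}}]
Let $S$ be a subset of an abelian group $G$. These statements are equivalent:
\begin{itemize}
\item[(i)] $\mathbb{D}(S,\T^\kappa)\ne\emptyset$ for some $\kappa\ge1$,
\item[(ii)] $\mathbb{D}(S,\T^\cont)$ is dense in $\du{G}^\cont$ and has the Baire property,
\item[(iii)] some subset of $S$ is almost $0$-torsion.
\end{itemize}
When $|G|\le2^\cont$, they are also equivalent to:
\begin{itemize}
\item[(iv)] $\mathbb{D}(S,\T^\cont)\cap\Mono(G,\T^\cont)$ is dense in $\du{G}^\cont$ and has the Baire property.
\end{itemize}
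\end{cor}

\begin{proof}
Each of (ii) and (iv) implies (i). If $E\subseteq S$ is almost $0$-torsion, then $\Sigma_{G,\{E\}}\subseteq\mathbb{D}(S,\T^\cont)$. By Theorem \ref{main} and Remark \ref{criterion}, (iii) therefore implies (ii), and also (iv) when $|G|\le 2^\cont$.

(i)$\to$(iii) Let $\sigma\in\mathbb{D}(S,\T^\kappa)$. For $m\in\N^+$, the set $\sigma(mS)$ is dense in $m\T^\kappa=\T^\kappa$, so $mS$ is infinite. Hence we can choose $x_1,x_2,\ldots\in S$ with $k!\,x_k\ne k!\,x_j$ for all $j<k$. If $d\in\N^+$, $j<k$ and $dx_j=dx_k$, then $k<d$. Thus $\{x_k:k\in\N^+\}$ is almost $0$-torsion.
\end{proof}

\section{General preliminaries}
\label{prelim}

The first lemma is a familiar case of the Hewitt-Marczewski-Pondiczery theorem.

\begin{lemma}
\label{separable}
For each $n\in\N$, the group $\T[n]^\cont$ has a countable dense subset $D_n$.
\end{lemma}

\begin{proof}
Index the coordinates by $[0,1)$, and take the step functions with finitely many break points, all rational, and with values in $\T[n]\cap(\Q/\Z)$.
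\end{proof}

The second lemma, a variant of \cite[Lemma 3.17]{DS-F}, is needed only for Theorem \ref{main}(ii).

\begin{lemma}
\label{extension}
Let $H$ be a countable subgroup of an abelian group $G$ with $|G|\le2^\cont$, and let $|J|=\cont$. Every homomorphism $\pi:H\to\T^J$ extends to a homomorphism $G\to\T^J$ whose kernel lies in $H$.
\end{lemma}

\begin{proof}
Every divisible group is a direct sum of copies of $\Q$ and of the groups $\Z(p^\infty)$, $p$ prime \cite[Theorem 23.1]{Fu}. In $\T^J$ each type occurs $2^\cont$ times, because $\T^J$ contains copies of the vector spaces $\Q^J$ and $\T[p]^J$, which have cardinality, and hence dimension, $2^\cont$. Write $\T^J=K\oplus K'$, where $K$ is a sum of countably many of these summands and contains $\pi(H)$, and $K'$ is the sum of the others. Each type still occurs $2^\cont$ times in $K'$, so every divisible group of size at most $2^\cont$ embeds in $K'$. Since $G/H$ embeds in such a group \cite[Theorem 24.1]{Fu}, there is a homomorphism $\eta:G\to K'$ with kernel $H$. Extend $\pi$ to $\xi:G\to K$. Then $\xi+\eta$ is as required.
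\end{proof}

\section{Almost $n$-torsion sets and boxes in powers of the dual group}
\label{boxes}

Throughout this section, $G$ is an abelian group and $I$ is a non-empty set.

\begin{lemma}
\label{one}
Let $E\in\TT_n(G)$, let $U$ be a neighbourhood of $0$ in $\du{G}$, and let $\eps>0$. There is $x\in E$ such that every $t\in\T[n]$ satisfies $\|\chi(x)-t\|\le\eps$ for some $\chi\in U$.
\end{lemma}

\begin{proof}
Choose a finite set $A\subseteq G$ and $\delta>0$ such that $U$ contains all $\chi$ with $\|\chi(a)\|\le\delta$ for $a\in A$. The subgroup $L$ generated by $A$ is the direct sum of some $\Z^r$ and a finite group. Multiply the projection $L\to\Z^r$ by a small positive number, and extend the result to $G$. This gives a homomorphism $\varphi=(\varphi_1,\dots,\varphi_r):G\to\R^r$ such that $|\varphi_i(a)|\le\delta$ for all $i$ and $a\in A$, and such that $\varphi$ is unbounded on every infinite subset of $L$.

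\smallskip
{\sl Case 1\/}. {\em $\varphi(E)$ is unbounded.\/} Pick $x\in E$ and $i$ with $|\varphi_i(x)|\ge1$. The characters $g\mapsto s\varphi_i(g)+\Z$, $0\le s\le1$, lie in $U$, and their values at $x$ fill $\T$.

\smallskip
{\sl Case 2\/}. {\em $\varphi(E)$ is bounded.\/} If $d$ is a proper divisor of $n$, then $dE\cap L$ is finite because $\varphi$ is bounded on it, so $dx\in L$ for only finitely many $x\in E$. Hence we can pick $x\in E$ with $dx\notin L$ for all proper divisors $d\le1/\eps$ of $n$. Let $m$ be the order of $x+L$ in $G/L$, with $m=0$ if the order is infinite. Since $m$ divides $n$, either $m=n$ or $m>1/\eps$. In both cases, each $t\in\T[n]$ is within $\eps$ of some $t'\in\T[m]$. Some character of $G/L$ sends $x+L$ to $t'$. The corresponding $\chi\in\du{G}$ vanishes on $A$, so $\chi\in U$.
\end{proof}

\begin{Def}
A {\em box\/} in $\du{G}^I$ is a product $B=\prod_{\alpha\in I}B_\alpha$ of closed subsets of $\du{G}$ which contains $\rho+U^I$ for some $\rho\in\du{G}^I$ and some neighbourhood $U$ of $0$ in $\du{G}$.
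\end{Def}

The factors of a box have non-empty interior. Replacing finitely many of them by arbitrary closed sets with non-empty interior produces a box again.

\begin{lemma}
\label{shrink}
Let $B$ be a box in $\du{G}^I$, and let $E\in\TT_n(G)$, $t\in\T[n]^I$ and $\eps>0$. There is $x\in E$ for which
$$
B'=\{\sigma\in B:\|\sigma_\alpha(x)-t(\alpha)\|\le\eps\mbox{ for all }\alpha\in I\}
$$
is a box.
\end{lemma}

\begin{proof}
Choose $\rho$ and a neighbourhood $U$ of $0$ with $\rho+(U+U)^I\subseteq B$. Let $x$ be given by Lemma \ref{one} for $E$, $U$ and $\eps/2$. As $nx=0$, we have $t(\alpha)-\rho_\alpha(x)\in\T[n]$, so there is $\chi\in U^I$ with $\|\rho_\alpha(x)+\chi_\alpha(x)-t(\alpha)\|\le\eps/2$ for all $\alpha\in I$. The set $B'$ is a product of closed sets, and it contains $\rho+\chi+(U')^I$, where $U'=\{\psi\in U:\|\psi(x)\|\le\eps/2\}$ is a neighbourhood of $0$.
\end{proof}

The next lemma is the core of the proof.

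\begin{lemma}
\label{recursion}
Let $V_1,V_2,\dots$ be non-empty open subsets of $\du{G}^I$, with $V_k$ dense for $k\ge2$. For $k\in\N^+$, let $E_k\in\TT(G)$ and $t_k\in\T[\n_{E_k}]^I$. Then there are $\sigma\in\du{G}^I$, elements $x_k\in E_k$ and a countable set $Y\subseteq I$ such that:
\begin{itemize}
\item[(a)] $\sigma(x_k)-t_k\to0$ in $\T^I$,
\item[(b)] every $\tau\in\du{G}^I$ with $\tau_\alpha=\sigma_\alpha$ for all $\alpha\in Y$ belongs to $\bigcap_{k\in\N^+}V_k$.
\end{itemize}
\end{lemma}

\begin{proof}
For a box $B$ and a finite set $F\subseteq I$, the set
$$
[B,F]=\{\tau\in\du{G}^I:\tau_\alpha\in B_\alpha\mbox{ for all }\alpha\in F\}
$$
has non-empty interior. Starting from $B_0=\du{G}^I$ and $F_0=\emptyset$, we choose boxes $B_k=\prod_{\alpha\in I}B_{k,\alpha}$, finite sets $F_k\supseteq F_{k-1}$ and elements $x_k\in E_k$ so that, for $k\in\N^+$:
\begin{itemize}
\item[(i$_k$)] $B_{k,\alpha}\subseteq B_{k-1,\alpha}$ unless $\alpha\in F_k\setminus F_{k-1}$,
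\item[(ii$_k$)] $[B_k,F_k]\subseteq V_k$,
\item[(iii$_k$)] $\|\chi(x_k)-t_k(\alpha)\|\le1/k$ for all $\alpha\in I$ and $\chi\in B_{k,\alpha}$.
\end{itemize}

At step $k$, the set $V_k$ meets the interior of $[B_{k-1},F_{k-1}]$; for $k=1$ this interior is the whole space. Since $\du{G}$ is regular, there are a finite set $F_k\supseteq F_{k-1}$ and closed sets $C_\alpha\subseteq\du{G}$ with non-empty interior, $\alpha\in F_k$, such that
$$
\{\tau:\tau_\alpha\in C_\alpha\mbox{ for all }\alpha\in F_k\}\subseteq V_k\cap[B_{k-1},F_{k-1}].
$$
In particular, $C_\alpha\subseteq B_{k-1,\alpha}$ for $\alpha\in F_{k-1}$. Put $C_\alpha=B_{k-1,\alpha}$ for $\alpha\notin F_k$. Then $C=\prod_{\alpha\in I}C_\alpha$ is a box. Lemma \ref{shrink} gives $x_k\in E_k$ and a box $B_k\subseteq C$ satisfying (iii$_k$). Conditions (i$_k$) and (ii$_k$) follow from $B_k\subseteq C$.

Let $Y=\bigcup_kF_k$. For $\alpha\in Y$, let $m_\alpha$ be the least $k$ with $\alpha\in F_k$, and for $\alpha\in I\setminus Y$, let $m_\alpha=1$. By (i$_k$), the non-empty compact sets $B_{k,\alpha}$, $k\ge m_\alpha$, decrease. Choose
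$$
\sigma_\alpha\in\bigcap_{k\ge m_\alpha}B_{k,\alpha}\quad\mbox{for each }\alpha\in I.
$$
By (iii$_k$), we have $\|\sigma_\alpha(x_k)-t_k(\alpha)\|\le1/k$ for $k\ge m_\alpha$, which gives (a). Let $\tau$ be as in (b). If $\alpha\in F_k$, then $k\ge m_\alpha$, so $\tau_\alpha=\sigma_\alpha\in B_{k,\alpha}$. Thus $\tau\in[B_k,F_k]\subseteq V_k$ for every $k\in\N^+$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proof}

We check the criterion of Remark \ref{criterion}. Let $W\subseteq\du{G}^\cont$ be non-empty and open, and let $\V$ be a countable family of dense open subsets of $\du{G}^\cont$.

Let $H$ be the countable subgroup of $G$ generated by $\bigcup\E$. For $h\in H\setminus\{0\}$, the open set $N_h=\{\tau\in\du{G}^\cont:\tau(h)\ne0\}$ is dense, because a basic open set leaves some coordinate free and some character of $G$ does not vanish at $h$. Put $V_1=W$, and let $V_2,V_3,\dots$ list all members of $\V$ and all sets $N_h$. With $D_n$ as in Lemma \ref{separable}, let $(E_k,t_k)$, $k\in\N^+$, list the pairs $(E,t)$ with $E\in\E$ and $t\in D_{\n_E}$, each pair occurring infinitely often. Apply Lemma \ref{recursion} with $I=\cont$ to obtain $\sigma$, the elements $x_k$ and the set $Y$.

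\smallskip
(i) Let $E\in\E$ and $t\in D_{\n_E}$. By (a), $\sigma(x_k)\to t$ along the indices $k$ with $(E_k,t_k)=(E,t)$. So the closure of $\sigma(E)$ contains $D_{\n_E}$. Since $\sigma(E)\subseteq\T[\n_E]^\cont$, this shows that $\sigma\in\Sigma_{G,\E}$. By (b), $\sigma\in W\cap\bigcap\V$.

\smallskip
(ii) Suppose that $|G|\le2^\cont$, and let $J=\cont\setminus Y$. By Lemma \ref{extension}, there is a homomorphism $(\tau_\alpha)_{\alpha\in J}:G\to\T^J$ which agrees with $(\sigma_\alpha)_{\alpha\in J}$ on $H$ and has its kernel in $H$. Put $\tau_\alpha=\sigma_\alpha$ for $\alpha\in Y$. The resulting $\tau\in\du{G}^\cont$ agrees with $\sigma$ on $H$, so $\tau\in\Sigma_{G,\E}$. By (b), $\tau$ lies in $W\cap\bigcap\V$ and in every $N_h$. Since $\ker\tau\subseteq H$, it follows that $\tau$ is injective, as required.

Conversely, if $\Sigma_{G,\E}\cap\Mono(G,\T^\cont)$ is dense, then it is non-empty, and so $|G|\le|\T^\cont|=2^\cont$.
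\qed

\end{document}
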